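\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coc}{\text{c-occ}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\push}{push}

\title{Asymptotic normality of consecutive patterns in permutations avoiding a single pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a joint central limit theorem for the numbers of consecutive occurrences of fixed patterns in a uniform $\tau$-avoiding permutation. It holds for every $\tau$ of size four except $1324$ and $4231$. It also holds for every direct sum of a decreasing, an increasing and a decreasing pattern, of total size at least three. The limiting variance is positive for every pattern of size at least two that has positive density.

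These classes are encoded either by walks in cones or by trees counted by a catalytic equation. In the first case, consecutive patterns may depend on arbitrarily distant steps of the walk. In the second, counting them turns one catalytic equation into an infinite system. We give a general result for each situation.
\end{abstract}

\section{Introduction}

\subsection{Principal classes and their generating trees}

A \emph{principal class} is the set $\Av(\tau)$ of permutations avoiding one classical pattern $\tau$. The local structure of a large uniform element of this class is described by its consecutive patterns \cite{Bor20}. We ask whether their numbers concentrate, and whether they have Gaussian fluctuations.

Borga \cite{Bor21} answered both questions for families whose generating tree is a one-dimensional walk, provided that consecutive patterns can be read from consecutive increments. His examples include the principal classes with $|\tau|=3$. He asked about richer generating trees, joint convergence and positivity of the variance. We address these questions for larger $\tau$.

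\subsection{Central limit theorems and local limits for constrained permutations}

The following results are the closest to ours.
\begin{itemize}
\item Laws of large numbers for consecutive patterns are known for $|\tau|=3$ \cite{Bor20}, for Baxter permutations \cite{BM22}, and for substitution-closed classes under a criticality assumption \cite{BBFS20}. Concentration is not automatic: it fails for square permutations \cite{BS20}.
\item Two groups of principal classes have a classical enumeration. The first is equinumerous with the classes avoiding a monotone pattern \cite{BWX07,Reg81}. The second is equinumerous with $\Av(1342)$ and is related to planar maps \cite{Sta94,Bon97}. Our encodings draw on the generating trees and bijections of \cite{Sta94,Bou03,Kra06,CDDSY07,BE13}.
\item Gaussian laws for parameters marked in one catalytic equation were obtained in \cite{DNY22}, and for singular perturbations in \cite{DH26}. Overlapping patterns in planar maps are treated by a moment method in \cite{DHW24,Hai26}. Trees with a flux serve as models of catalytic equations in \cite{CC25}.
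\end{itemize}

\subsection{An informal presentation of the main result}

Write $\delta_a=a\cdots21$ and $\iota_m=12\cdots m$. Let $\mathcal T_1$ consist of the patterns
\[
\delta_a\oplus\iota_m\oplus\delta_b\qquad(a,b\ge1,\quad m\ge0,\quad a+m+b\ge3)
\]
and their reverses. Let $\mathcal T_2$ consist of the ten patterns obtained from $1342$, $1423$ and $2413$ by reversal and complementation. We denote by $\coc(\pi,\sigma)$ the number of consecutive occurrences of $\pi$ in $\sigma$.

\begin{thm}\label{thm:main}
Let $\tau\in\mathcal T_1\cup\mathcal T_2$, and let $\bm\sigma_n$ be a uniform $\tau$-avoiding permutation of size $n$. There are constants $\mu_\pi$ and a centered Gaussian family $(\bm N_\pi)_\pi$ such that, jointly for all patterns $\pi$,
\[
\frac{\coc(\pi,\bm\sigma_n)-n\mu_\pi}{\sqrt n}\xrightarrow{d}\bm N_\pi .
\]
For $|\pi|\ge2$, we have $\Var(\bm N_\pi)>0$ if and only if $\mu_\pi>0$. When $\tau\in\mathcal T_2$, this holds if and only if $\pi$ avoids $\tau$.
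\end{thm}

The theorem covers $22$ of the $24$ patterns of size four. To our knowledge, it covers every principal class with $|\tau|\ge3$ for which an exact enumeration has been published. The case $|\tau|=3$ recovers the central limit theorem of \cite{Bor21} for these classes. By \cite[Corollary 2.38]{Bor20}, convergence in probability of all consecutive pattern densities is equivalent to the following statement.

\begin{cor}
For $\tau\in\mathcal T_1\cup\mathcal T_2$, the sequence $\bm\sigma_n$ converges in the quenched Benjamini--Schramm sense to a deterministic measure.
\end{cor}

The proof has two parts.
\begin{itemize}
\item For $\tau\in\mathcal T_1$ we encode $\bm\sigma_n$ by a centered walk in a cone of dimension $|\tau|-2$. Decoding uses Schensted's algorithm, which has a long memory. We show that cutting the walk affects only $O(n^\alpha)$ consecutive patterns, with $\alpha<1/2$, and that this suffices for a central limit theorem.
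\item For $\tau\in\mathcal T_2$ the labels of the generating tree are stacks, and we parse their histories as trees. The corresponding catalytic equation defines a curve with a cusp. We show that the cusp persists when consecutive patterns are weighted.
\end{itemize}

\subsection{Permutations and patterns}

We write $\Av^n(\tau)$ for the $\tau$-avoiding permutations of size $n$, and $\oplus,\ominus$ for direct and skew sums. Random quantities are in bold.

Fix $h\ge2$ and a real function $\phi$ on the patterns of size $h$. A \emph{window} is a set of $h$ consecutive positions. Let $S(\sigma)$ be the sum of $\phi$ over the patterns of all windows of $\sigma$. Up to a bounded error, every linear combination of counts of patterns of size at most $h$ has this form. By the Cram\'er--Wold theorem, the convergence in Theorem~\ref{thm:main} reduces to a central limit theorem for $S(\bm\sigma_n)$. We may also replace $\tau$ by its reverse or complement.

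\subsection{Two general results}

\subsubsection{Almost additive functionals of walks in cones}

Let $\bm\xi_1,\bm\xi_2,\dots$ be i.i.d.\ letters from a countable alphabet. Each letter $\xi$ has a size $\|\xi\|\ge1$ and an increment $Y(\xi)\in\mathbb Z^D$. Set $\bm X_n=\sum_{t\le n}Y(\bm\xi_t)$.

\begin{ass}\label{W1}
The size $\|\bm\xi_1\|$ has a finite exponential moment, $|Y(\xi)|\le C\|\xi\|$, and $\E\bm X_1=0$. The support of $\bm X_1$ contains $0$ and, for each coordinate vector $e$, at least one of $\pm e$.
\end{ass}

\begin{ass}\label{W2}
There is a convex polyhedral cone $\mathcal K\ne\R^D$, and some letters are declared \emph{legal} at each position. A legal letter leads to a position in $\mathcal K$. Each letter $\xi$ is legal at all positions at distance more than $C\|\xi\|$ from the complement $\mathcal K^c$.
\end{ass}

\begin{ass}\label{W3}
A real function $Z$ on words satisfies $|Z(w)|\le C|w|$. For some $0<\alpha<1/2$, all $p\ge1$ and all $j\le n$,
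\[
\big\|Z(\bm\xi_1\cdots\bm\xi_n)-Z(\bm\xi_1\cdots\bm\xi_j)-Z(\bm\xi_{j+1}\cdots\bm\xi_n)\big\|_{L^p}\le C_pn^\alpha .
\]
\end{ass}

\begin{thm}\label{thm:walk}
Under Assumptions \ref{W1}--\ref{W3}, put $\bm Z_n=Z(\bm\xi_1\cdots\bm\xi_n)$. There are $\mu\in\R$, $\beta\in\R^D$ and $\gamma\ge0$, with $\Var(\bm Z_n-\beta\cdot\bm X_n)/n\to\gamma^2$, for which the following holds. Let $v_n=O(\log^2n)$, and let $E_n$ be the event that the first $n$ letters are legal and $\bm X_n=v_n$. If $\P(E_n)\ge n^{-O(1)}$, then, conditionally on $E_n$,
\[
(\bm Z_n-\mu n)/\sqrt n\xrightarrow{d}\mathcal N(0,\gamma^2).
\]
\end{thm}

\subsubsection{Trees with a flux}

A \emph{grammar} consists of a countable set $\Omega$ of node types and a countable set $\Omega_0$ of root types. A type $\omega$ has an integer \emph{offset} $o(\omega)\ge0$ and a list of $\ell(\omega)$ items. Of these, $|\omega|$ are \emph{points} and the others are \emph{slots} for subtrees. Each slot has an integer parameter $d\ge0$. A \emph{pinned} slot accepts trees of flux $d$, and an \emph{open} slot accepts trees of flux at least $d$. The \emph{flux} of a tree whose root has type $\omega$ is
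\[
o(\omega)+\sum_{\text{open slots}}(\text{flux of the subtree}-d).
\]
The size of a tree is its number of points. A \emph{complete tree} has its root type in $\Omega_0$ and all other types in $\Omega$. Root types have only pinned slots.

The \emph{contour} of a tree with root type $\omega$ is the word $(\omega,0)W_1(\omega,1)\cdots W_\ell(\omega,\ell)$. Here $W_j$ is a symbol $\bullet$ if item $j$ is a point, and the contour of the subtree otherwise.

\begin{ass}\label{T1}
Complete trees of size $n$ are in bijection with a set $\mathcal C^n$ of permutations of size $n$. The pattern of the window $[i,i+h-1]$ is a function of the factor of the contour from the $i$-th point to the $(i+h-1)$-th point.
\end{ass}

Let $F(x,u)$ count the trees over $\Omega$ by size and flux, and let $c(x)=F(x,0)$. Writing $F_j=[u^j]F$, we have $F=\Psi(x,F)$, where $\Psi(x,F)(u)=\Phi(x,F;u,F(u))$ and
\begin{equation}\label{eq:Phi}
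\Phi(x,F;u,y)=\sum_{\omega\in\Omega}x^{|\omega|}u^{o(\omega)}\prod_{\text{pinned}}F_d\prod_{\text{open}}u^{-d}\Big(y-\sum_{j<d}F_ju^j\Big).
\end{equation}
Let $\mathcal A_r$ be the Banach algebra of series $\sum f_ku^k$ with norm $\sum|f_k|r^k$.

\begin{ass}\label{T2}
We have $|\mathcal C^n|\sim C\rho^{-n}n^{-5/2}$ with $C>0$. There are $0<r_0<u_*$ and $\eps>0$ such that $F^*=F(\rho,\cdot)$ belongs to $\mathcal A_{u_*}$ and
\[
\sum_{\omega\in\Omega\cup\Omega_0}(1+\eps)^{\ell(\omega)+o(\omega)}\rho^{|\omega|}u_*^{o(\omega)}\prod_{\text{slots}}(N+\eps r_0^{-d})<\infty .
\]
Here $N$ is the sum of $\rho^{\rm size}u_*^{{\rm flux}-d}$ over the trees accepted by the slot.
\end{ass}

A \emph{context} is a node with all slots filled except one, the \emph{hole}. The derivative $L$ of $\Psi(\rho,\cdot)$ at $F^*$ is a sum over contexts. Each context sends $u^k$ to $\rho^{\rm size}u^{k'}$ if it accepts a tree of flux $k$ and produces one of flux $k'$.

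\begin{ass}\label{T3}
Let $L^-$ (resp.\ $L^+$) be the sum over contexts with no point before (resp.\ after) the hole in the contour. Both operators have norm less than $1$ on $\mathcal A_{u_*}$.
\end{ass}

\begin{ass}\label{T4}
There is a quadratic polynomial $Q(x,u,y,c)$ in $y$, with discriminant $D(x,u,c)$, whose coefficients are analytic near $\{|x|=\rho,\ |u|\le u_*,\ c=c(x)\}$, such that:
\begin{enumerate}
\item[(a)] For $|x|=\rho$, $r\in[r_0,u_*]$ and $F$ near $F(x,\cdot)$ in $\mathcal A_r$,
\[
Q(x,u,F(u),F(0))=M\big(F-\Psi(x,F)\big).
\]
Here $M$ is an injective bounded operator, analytic in $F$, whose values vanish at $u=0$.
\item[(b)] For such $r$ and solutions of $F=\Psi(x,F)$ near $(\rho,F^*)$, the function $y-\Phi(x,F;u,y)$ is a non-vanishing multiple of $Q(x,u,y,F(0))$ near $(u_*,F^*(u_*))$.
\item[(c)] For $x\ne\rho$ with $\rho-\eps\le|x|\le\rho$, the function $D(x,\cdot,c(x))$ has a single zero $U$ in $|u|\le u_*$. This zero is double, $0<|U|<u_*$, and $D_c\ne0$ there.
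\item[(d)] For $x=\rho$ the only zero in $|u|\le u_*$ is $u_*$, and it is triple. At this point $Q_{yy}$, $D_c$ and $D_cD_{xu}-D_xD_{cu}$ are non-zero.
\end{enumerate}
\end{ass}

\begin{thm}\label{thm:tree}
Under Assumptions \ref{T1}--\ref{T4}, let $\bm\sigma_n$ be uniform in $\mathcal C^n$. Then $(S(\bm\sigma_n)-\mu n)/\sqrt n$ converges in distribution to $\mathcal N(0,\gamma^2)$, for some $\mu\in\R$ and $\gamma\ge0$.
\end{thm}

\subsection{Open questions}

\begin{itemize}
\item Our methods do not reach $1324$ and its reverse $4231$. We do not know a law of large numbers even for descents in this class.
\item Is there a single pattern $\tau$ for which consecutive pattern densities fail to concentrate?
\item We obtain $\mu_\pi$ and the covariances as limits or as derivatives of implicit functions. Closed formulas would be welcome.
\end{itemize}

\section{Proof of the general results}

\subsection{Walks in cones}

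An event is \emph{overwhelming} if its probability is $1-O(n^{-A})$ for every $A$. Such an event remains overwhelming after conditioning on $E_n$.

\begin{lem}\label{lem:wall}
Fix $c>0$. With overwhelming probability, the walk either leaves $\mathcal K$ by time $n$ or spends at most $n^{2c+0.01}$ of its first $n$ steps within distance $n^c$ of $\mathcal K^c$.
\end{lem}

\begin{proof}
By the central limit theorem, the walk started within distance $n^c$ of $\mathcal K^c$ leaves $\mathcal K$ in $\lceil n^{2c}\rceil$ steps with probability bounded below. A walk violating the statement survives at least $n^{0.01}/2$ successive trials of this kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
\emph{Step 1: moments.} Cut $[1,n]$ into blocks with lengths in $[\ell,2\ell]$, and merge them along a balanced binary tree. The errors made at one level of the tree are independent. Centering them and applying the Marcinkiewicz--Zygmund inequality gives, for $p\ge2$,
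\begin{equation}\label{eq:merge}
\Big\|\bm Z_n-\E\bm Z_n-\sum_{\text{blocks }\bm w}\big(Z(\bm w)-\E Z(\bm w)\big)\Big\|_{L^p}
\le C_p\sum_{j\ge0}\sqrt{\frac n{2^j\ell}}\,(2^j\ell)^\alpha\le C_p'\sqrt n\,\ell^{\alpha-1/2}.
\end{equation}
Taking $\ell=1$ shows that $\|\bm Z_n-\E\bm Z_n\|_{L^p}=O(\sqrt n)$.

If a sequence satisfies $|f(n)-f(j)-f(n-j)|\le Cn^c$ with $c<1$, repeated halving gives $|f(mn)-mf(n)|\le C'mn^c$. Hence $f(n)=An+O(n^c)$ for some $A$. It follows that $\E\bm Z_n=\mu n+O(n^\alpha)$, and that the covariance matrix of $(\bm Z_n,\bm X_n)$ is linear in $n$ up to $O(n^{1/2+\alpha})$. Since $\bm X_1$ is non-degenerate, we can choose $\beta$ so that
\[
\bm T_n=\bm Z_n-\E\bm Z_n-\beta\cdot\bm X_n
\]
satisfies $\E[\bm T_n\bm X_n]=O(n^{1/2+\alpha})$. Define $\gamma^2=\lim\E\bm T_n^2/n$. It suffices to prove the conditional limit theorem for $\bm T_n$.

\emph{Step 2: the conditional mean is small.} Let $g(y)=\E[\bm T_\ell\mid\bm X_\ell=y]$. We claim that, for some $\eta>0$,
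\begin{equation}\label{eq:g}
\E g(\bm X_\ell)^2=O(\ell^{1-\eta}).
\end{equation}
Let $\bar g$ be $g$ truncated at $\pm\ell^{1/2+\eps}$. The moment bounds give $\E g(\bm X_\ell)^2=\E[\bm T_\ell\bar g(\bm X_\ell)]+O(1)$. Cut $[1,\ell]$ into blocks of length of order $s=\sqrt\ell$. By \eqref{eq:merge}, replacing $\bm T_\ell$ by the sum of its values on these blocks costs $O(\ell^{1+\eps}s^{\alpha-1/2})$.

A block with value $\bm T'$ and displacement $\bm X'$ contributes $\E[\bm T'G(\bm X')]$, where $G(y)=\E\bar g(y+\bm X_\ell-\bm X')$. First differences of the law of $\bm X_k$ have $\ell^1$ norm $O(k^{-1/2})$. Indeed, if $e$ is a signed coordinate vector in the support, conditioning on the steps outside $\{0,e\}$ leaves a binomial variable. By convolution, second differences have norm $O(k^{-1})$. Thus the first differences of $G$ are $O(\ell^\eps)$ and its second differences are $O(\ell^{\eps-1/2})$. Since $\E\bm T'=0$, Taylor's formula gives
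\[
\E[\bm T'G(\bm X')]=O\big(s^{1/2+\alpha}\ell^\eps+s^{3/2}\ell^{\eps-1/2}\big).
\]
Summing over the $O(\ell/s)$ blocks and taking $\eps$ small proves \eqref{eq:g}.

\emph{Step 3: conditioning.} Now cut $[1,n]$ into blocks of length of order $n^{2/3}$. Let $\bm T^{(i)}$ and $\bm y_i$ be the value and displacement of block $i$. Let $\bm g_i,\bm v_i,\bm w_i$ be the mean, variance and third absolute moment of $\bm T^{(i)}$ given $\bm y_i$, under the unconditioned law. Call a block \emph{tame} if its letter sizes and partial sums are at most $n^{0.35}$. For small $\eps>0$ the following events are overwhelming:
\begin{enumerate}
\item[(i)] $|\bm T_n-\sum_i\bm T^{(i)}|\le n^{1/2-\eps}$, and $|\bm T^{(i)}|$, $|\bm g_i|$, $\bm v_i^{1/2}$, $\bm w_i^{1/3}$ are all at most $n^{0.34}$;
\item[(ii)] $|\sum_i\bm g_i|\le n^{1/2-\eps}$ and $|\sum_i\bm v_i-\gamma^2n|\le n^{1-\eps}$;
\item[(iii)] every block is tame, and has probability at least $1-1/n$ of being tame given $\bm y_i$.
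\end{enumerate}
Here (i) follows from Step 1, and (ii) from \eqref{eq:g} and Rosenthal's inequality for independent variables. Item (iii) follows from Assumption~\ref{W1} and Markov's inequality.

Call a block \emph{far} if it starts at distance more than $n^{0.36}$ from $\mathcal K^c$. On $E_n$, Lemma~\ref{lem:wall} with $c=0.37$ shows that at most $n^{0.09}$ blocks are not far, with overwhelming probability. By (i), their contributions to $\bm T_n$ and to the sums in (ii) are negligible.

Given $E_n$ and all the $\bm y_i$, the blocks are independent, each conditioned on its displacement and on legality. A tame far block is legal. By (iii), dropping the legality conditions from the far blocks therefore changes their joint law by $o(1)$ in total variation. After this change, the sum of their values has mean $o(\sqrt n)$ and variance $\gamma^2n+o(n)$, and the third moments sum to $o(n^{3/2})$. Lyapunov's theorem concludes the proof, or Chebyshev's inequality if $\gamma=0$.
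\end{proof}

\subsection{Trees with a flux}

The use of Weierstrass preparation below follows the analytic quadratic method of \cite{DNY22}. We first have to reduce an infinite system to one equation.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
\emph{Step 1: the weighted system.} By Assumption~\ref{T1}, $S$ is a sum of a bounded function over factors of the contour. We extend this function by zero, so that $S$ is defined on all trees. The \emph{state} of a tree records the prefix of its contour up to the $h$-th point and the suffix from the $h$-th last point. With fewer than $h$ points, it records the whole contour.

A type $\omega$ and the states of the subtrees determine the state of the tree. They also determine the contribution of the windows not contained in one subtree, of which there are at most $h\ell(\omega)$. Let $\hat F(x,\theta)$ be the vector, indexed by states, of generating series with weight $x^{\rm size}u^{\rm flux}e^{\theta S}$. It satisfies a system
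\[
\hat F=\hat\Psi(x,\theta,\hat F)
\]
of the form \eqref{eq:Phi}, with multilinear maps of norm $e^{O(|\theta|\ell(\omega))}$ in place of the products. We write $\hat\Phi$ for the corresponding version of $\Phi$.

Let $\mathcal B_r$ be the space of absolutely summable vectors with entries in $\mathcal A_r$, and let $\hat F^*=\hat F(\rho,0)$. For $r\in[r_0,u_*]$ and $|x|\le\rho$, Assumption~\ref{T2} makes $\hat\Psi$ analytic near $(x,0,\hat F(x,0))$, with values in $\mathcal B_r$. Likewise, the series $A(x,\theta)=\sum x^{\rm size}e^{\theta S}$ of complete trees is an analytic function of $(x,\theta,\hat F)$. At $\theta=0$, summing over states turns $\hat\Psi$ into $\Psi$ and $\hat\Phi$ into $\Phi$.

\emph{Step 2: states are forgotten.} Let $\hat L$ be the derivative of $\hat\Psi(x,0,\cdot)$ at $\hat F(x,0)$, where $|x|=\rho$. It preserves the subspace $\mathcal B_r^0$ of vectors whose entries sum to zero. Its $N$-th power is a sum over chains of $N$ contexts.

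Suppose that at least $h$ contexts of a chain have a point before the hole, and at least $h$ have a point after it. Then the resulting state does not depend on the inserted tree, so the chain annihilates $\mathcal B_r^0$. The other chains have total norm
\[
O\big(N^h\max(\|L^-\|,\|L^+\|)^{N-h}\big).
\]
By Assumption~\ref{T3}, $1-\hat L$ is invertible on $\mathcal B^0_{u_*}$. Replacing $u_*$ by $r<u_*$ multiplies the weight of a context by at most $(u_*/r)^d$. By Assumption~\ref{T2} and dominated convergence, we can fix $r\in(r_0,u_*)$ for which $1-\hat L$ is also invertible on $\mathcal B_r^0$.

The same argument applies to $J=\partial_y\hat\Phi$ at $x=\rho$, $\theta=0$, $\hat F=\hat F^*$, $u=u_*$, $y=\hat F^*(u_*)$. This is a sum over contexts with an open hole. Letting the flux of the inserted tree tend to infinity shows that its two one-sided parts have norms at most $\|L^\pm\|$. Hence $1-J$ is invertible on summable vectors of sum zero.

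\emph{Step 3: solving the system near $|x|=\rho$.} On $\mathcal B_r/\mathcal B_r^0=\mathcal A_r$, the operator $\hat L$ induces the derivative $L_x$ of $\Psi(x,\cdot)$. By Assumption~\ref{T4}(a), the equation $(1-L_x)v=w$ is equivalent to
\begin{equation}\label{eq:lin}
Q_y\,v+Q_c\,v(0)=Mw,
\end{equation}
with derivatives evaluated along $F(x,u)$. There we have $Q_y^2=D$. At $u=0$ we have $Q_y=-Q_c\ne0$. Consequently, if $v=(Mw-sQ_c)/Q_y$ belongs to the algebra for some number $s$, then $v(0)=s$ and $v$ solves \eqref{eq:lin}.

Let $|x|=\rho$ and $x\ne\rho$. By (c) and Wiener's lemma, $Q_y$ is $u-U$ times an invertible element of $\mathcal A_{u_*}$. Moreover $Q_c\ne0$ at $U$, because $D_c=-2Q_{yy}Q_c$ there. So exactly one $s$ works, and $1-\hat L$ is invertible on $\mathcal B_{u_*}$. The implicit function theorem continues $\hat F$ and $A$ analytically to a neighborhood of $(x,0)$.

For $x=\rho$ we use the smaller radius $r$. By (d), $Q_y$ is invertible in $\mathcal A_r$, so every $s$ works. The implicit function theorem shows that the solutions near $\hat F^*$ in $\mathcal B_r$ form an analytic family $\hat F[x,c,\theta]$, where $c$ is the sum of the constant terms. It remains to find which $c$ gives the generating series.

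\emph{Step 4: the cusp.} Consider the equation
\begin{equation}\label{eq:point}
y=\hat\Phi(x,\theta,\hat F[x,c,\theta];u,y)
\end{equation}
for a summable vector $y$, near $(u,y)=(u_*,\hat F^*(u_*))$. Since $u_*>r$, each slot factor moves by at most $\eps r^{-d}$ in a small enough neighborhood. So the equation is analytic there.

By Step 2 we can solve for the sum-zero component of $y$. This leaves one analytic equation for the sum $\bar y$ of its entries. At $\theta=0$ this is a non-vanishing multiple of $Q(x,u,\bar y,c)$, by (b). By (d) and two applications of Weierstrass preparation, it has the form
\begin{equation}\label{eq:cusp}
(\bar y-B)^2=V\cdot(w^3+pw+q),\qquad w=u-u_0 .
\end{equation}
Here $B$ and $V\ne0$ are analytic in $(u,x,c,\theta)$, while $u_0,p,q$ are analytic in $(x,c,\theta)$. At the base point $p=q=0$. There, with $\theta$ fixed, $dD$ is a non-zero multiple of $dq$, and $dD_u$ is a non-zero multiple of $dp$ modulo $dq$. Thus (d) says that $(p,q,\theta)$ are local coordinates and that $\partial x/\partial p\ne0$.

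Fix a real $x_0<\rho$ close to $\rho$. For $(x,\theta)$ close to $(x_0,0)$, the series $\hat F(x,\theta)$ converges in $\mathcal B_{u_*}$ and is close to $\hat F^*$. It therefore belongs to our family, and its values solve \eqref{eq:point} for $u$ near $u_*$ with $|u|<u_*$. In that region the right side of \eqref{eq:cusp} is the square of an analytic function. The double zero given by (c) at $(x_0,0)$ cannot split, so
\[
p=-3\zeta^2,\qquad q=2\zeta^3
\]
for an analytic function $\zeta(x,\theta)\ne0$.

Let $\rho(\theta)$ be the value of $x$ at $p=q=0$. Since $\partial x/\partial p\ne0$, the last display makes $1-x/\rho(\theta)$ a non-vanishing analytic multiple of $\zeta^2$. Hence $\zeta$ is an analytic function of $\theta$ and $s=\sqrt{1-x/\rho(\theta)}$, vanishing at $s=0$. As $A$ is analytic in $(p,q,\theta)$, it continues as a convergent series
\[
A(x,\theta)=A_0(\theta)+A_2(\theta)s^2+A_3(\theta)s^3+\cdots .
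\]

\emph{Step 5: conclusion.} By Steps 3 and 4 and compactness, for small $\theta$ the series $A(\cdot,\theta)$ continues to a fixed disc of radius larger than $\rho$, slit along $\rho(\theta)[1,\infty)$. Singularity analysis \cite[Chapter VI]{FS09} gives, uniformly in $\theta$,
\[
[x^n]A(x,\theta)=\Big(\frac{A_3(\theta)}{\Gamma(-3/2)}+o(1)\Big)\rho(\theta)^{-n}n^{-5/2}.
\]
Assumption~\ref{T2} forces $A_3(0)\ne0$. Taking $\theta=it/\sqrt n$ proves the theorem, where $\mu$ and $\gamma^2$ are the first two derivatives of $-\log\rho(\theta)$ at $0$.
\end{proof}

\section{Principal classes that satisfy the assumptions}

\subsection{Permutations avoiding $\delta_a\oplus\iota_m\oplus\delta_b$}

\subsubsection{The memory of Schensted's algorithm}

Consider a row of cells, each holding a symbol in $\{1,\dots,d\}$. We define a \emph{machine} with two kinds of operations.
\begin{itemize}
\item The operation $\push(j)$ creates a cell with symbol $j$ at the right end.
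\item The operation $\pop(j)$ finds the last $j$, the last $j-1$ before it, and so on down to $1$. It lowers these symbols by one, then removes and \emph{outputs} the cell that holds $0$.
\end{itemize}
All cells, including removed ones, are ordered by creation time.

We identify a standard tableau with its \emph{lattice word}, which lists the rows of its entries in increasing order of the entries. Then $\push(j)$ adds a largest entry to row $j$, and $\pop(j)$ is reverse row insertion from row $j$. An operation is \emph{legal} if the shape remains a partition. We use two classical facts \cite{Sch61}. The number of rows of an insertion tableau is the length of a longest decreasing subsequence. Also, deleting the largest values from a sequence deletes them from its tableau.

Choose a starting time, and call the cells then present \emph{old}. The evolution of the new cells does not depend on the old ones. A pop either outputs a new cell or \emph{exits at level $j$}, meaning that it acts as $\pop(j)$ on the old cells.

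If $\pop(j)$ is followed by $\pop(j')$ with $j'\ge j$, the second output is to the left of the first. Indeed, by descending induction on $i\le j$, the second pop uses a symbol $i$ to the left of the one used by the first. Call a stretch of operations \emph{ambiguous} if the levels of its exits, in time order, are not weakly increasing. In any other stretch, the relative order of the outputs does not depend on the old cells.

\begin{lem}\label{lem:memory}
Feed the machine i.i.d.\ lists of operations, each containing at most one pop and having a length with a finite exponential moment. Suppose that $(\#\pop(j)-\#\push(j))_{j\le d}$ is centered with non-degenerate covariance. Then, for some $\alpha<1/2$, the number of ambiguous windows among the first $n$ lists has $L^p$ norm $O(n^\alpha)$ for every $p$.
\end{lem}

\begin{proof}
We may assume $d\ge2$. We use the following estimate of McConnell \cite{McC84}, also recalled in \cite{DW15}. For a centered planar walk with identity covariance and all moments, started at $x$, the exit time from a cone of angle $\psi$ has $\vartheta$-th moment $O((1+|x|)^{2\vartheta})$ whenever $\vartheta<\pi/(2\psi)$. An invertible linear map sends a quadrant to a cone of angle less than $\pi$. Let $\bm R$ be the walk of signed counts in the statement. Then, for some $\vartheta\in(1/2,1)$ and all $j\ne j'$,
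\begin{equation}\label{eq:quadrant}
\P\big(\bm R_j(t)\ge-x\text{ and }\bm R_{j'}(t)\ge-x\text{ for all }t\le N\big)\le C\big((1+x)^2/N\big)^{\vartheta}.
\end{equation}

Fix a window, and move the starting time backwards from its beginning. Moving past a pop leaves later exits unchanged. Moving past $\push(i)$ makes one more cell new. This lowers the first later exit of level $i$ by one, then the next exit of level $i-1$, and so on; an exit lowered to $0$ disappears. We make three observations.

First, the word of exit levels of the window changes at most $hd$ times. Once it is weakly increasing, it stays so.

Second, let $N_j$ be the number of exits of level $j$ before the window. While the window's word is constant and contains $j$, the number $N_j$ changes exactly by $\#\pop(j)-\#\push(j)$. Indeed, a cell that acquires symbol $j$ before the window must lower an exit of level $j$ before the window, since otherwise it would change the word. So $\push(j)$ decreases $N_j$ by one, while $\push(i)$ with $i\ne j$ has no net effect.

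Third, if all signed counts since the start are bounded by $x$ in absolute value, there are $O(1+x)$ exits. To see this, take as old cells a tableau whose row lengths, including a final $0$, differ successively by $2\lceil x\rceil+1$. All operations are then legal, and each exit removes an old cell.

Let $q(n)$ be the probability that a window is ambiguous for a start $n$ lists earlier, and measure time backwards. By the third observation, with overwhelming probability $N_j(t)\le n^\eps\sqrt t$ for all $1\le t\le n$. By the first, ambiguity gives times $1=t_0\le\dots\le t_{hd+1}=n$ such that, on each $(t_i,t_{i+1})$, the word is constant and contains two different levels.

Round these intervals inwards to powers of two. There are only polylogarithmically many choices of intervals and levels. Since $N_j\ge0$, the second observation bounds two coordinates of the increments on the $i$-th interval below by $-O(n^\eps\sqrt{t_i})$. Independence and \eqref{eq:quadrant} give
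\[
q(n)\le(\log n)^{O(1)}\prod_i\big(n^{2\eps}t_i/t_{i+1}\big)^{\vartheta}=O(n^{\alpha-1})
\]
for some $0<\alpha<1/2$, if $\eps$ is small.

Finally, by the first observation, an ambiguous window is also ambiguous for every later start. So windows at positions $s_1\le\dots\le s_p$ are all ambiguous with probability at most $\prod_iq(s_i-s_{i-1}-h)$, where $s_0=0$ and $q(t)=1$ for $t\le0$. Summing over the positions gives the moment bound.
\end{proof}

\subsubsection{Sampling the permutation as a conditioned walk}

Let $\tau=\delta_a\oplus\iota_m\oplus\delta_b$, $K=|\tau|-1$ and $\sigma\in\Av^n(\tau)$. For $0\le j\le m$, the \emph{ceiling} $C_j(t)$ is the smallest maximum of an occurrence of $\delta_a\oplus\iota_j$ in $\sigma(1)\cdots\sigma(t)$, or $n+1$ if there is none. The entry $\sigma(t)$ is \emph{low} if it is below $C_0(t-1)$, and \emph{high} if it is above $C_m(t-1)$. Otherwise it lies between $C_{j-1}(t-1)$ and $C_j(t-1)$ for some $j$, and it becomes $C_j(t)$.

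Let $W_t$ be the insertion tableau of the entries of $\sigma(1)\cdots\sigma(t)$ below $C_0(t)$. It has at most $a-1$ rows.

A value is \emph{pending} at time $t$ if it is above $C_m(t)$ and not yet used. Values become pending in decreasing order. Avoidance of $\tau$ says exactly that no $b$ simultaneously pending values are used in their order of arrival. Order the pending values by arrival, and insert them in reverse order of use. This gives a tableau with at most $b-1$ rows. As $t$ increases, it performs a legal run of a machine with $b-1$ symbols, from empty to empty. We call this the \emph{high machine}; its outputs are the high entries.

We assign a letter to each position $t$.
\begin{itemize}
\item $\mathsf L_i$, for $1\le i<a$: the entry is low, and inserting it in $W_{t-1}$ adds a box to row $i$.
\item $\mathsf D_w$: the entry is low, and inserting it creates row $a$. That row contains the new ceiling $C_0(t)$. The word $w$ lists the values strictly between $C_0(t)$ and $C_0(t-1)$ in increasing order, recording the row of each used value and a star for each unused one.
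\item $\mathsf M_{j,i}$, for $1\le j\le m$ and $i\ge0$: the entry becomes $C_j(t)$, and there are $i$ unused values between it and $C_j(t-1)$.
\item $\mathsf H_i$, for $1\le i<b$: the entry is high, and the high machine performs $\pop(i)$.
\end{itemize}
A letter that moves $C_m$ also records the symbols pushed on the high machine.

As $t$ decreases, $W_t$ performs a run of a second machine, the \emph{low machine}, whose outputs are the low entries. The letter $\mathsf L_i$ acts as $\pop(i)$. The letter $\mathsf D_w$ acts as $\push(a),\pop(a)$, followed by pushes of the symbols of $w$. For $a\ge2$ the first two operations amount to $\pop(a-1),\push(a-1)$. For $a=1$ the low entries simply decrease.

Define the position at time $t$ as $(\lambda,s_1,\dots,s_m,\kappa)$. Here $\lambda$ and $\kappa$ are the shapes in the low and high machines, and $s_j$ counts the unused values between $C_{j-1}$ and $C_j$. Each letter determines its increment. It is legal if its operations are legal and the $s_j$ stay non-negative, which depends only on the position and the letter. Give $\mathsf D_w$ size $1+|w|$, give $\mathsf M_{j,i}$ size $1+i$, and give the other letters size $1$. Then Assumption~\ref{W2} holds with
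\[
\mathcal K=\{\lambda_1\ge\dots\ge\lambda_{a-1}\ge0,\quad s_1,\dots,s_m\ge0,\quad\kappa_1\ge\dots\ge\kappa_{b-1}\ge0\}.
\]

This construction is a bijection from $\Av^n(\tau)$ to the pairs formed by a lattice word $W$ on $a-1$ symbols and a legal sequence of $n$ letters from $0$ to $(\operatorname{shape}W,0,0)$. To invert it, run the low machine from $W$, placing the stars among the cells as they appear. This orders all $n$ values and fills the low positions. The letters $\mathsf M_{j,i}$ and the high machine then distribute the starred values among the other positions. Since row insertion undoes a legal pop, induction on $t$ shows that the result has the given ceilings and letters.

Put $k_j=m-j+b$ for $1\le j\le m+1$. Give a letter with increment $(\Delta\lambda,\Delta s,\Delta\kappa)$ the weight
\[
K^{-2+\Delta|\lambda|-\Delta|\kappa|}\prod_{j=1}^m(k_j/K)^{\Delta s_j}.
\]
Each $\mathsf L_i$ and each $\mathsf H_i$ has weight $1/K$. Summing geometric series, the $\mathsf D$ letters have total weight $1/K$, as do the $\mathsf M_{j,\cdot}$ letters for each $j$. The weights thus form a probability distribution.

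A $\mathsf D$ letter contains on average one copy of each low symbol and $k_1$ stars. For $\mathsf M_{j,i}$, the mean of $i$ is $k_{j+1}=k_j-1$. A letter moving $C_m$ pushes on average one copy of each high symbol. So the walk is centered. The letters $\mathsf D_\emptyset$, $\mathsf L_i$, $\mathsf M_{j,0}$ and $\mathsf H_i$ supply the support required by Assumption~\ref{W1}.

Every legal sequence ending at $(\operatorname{shape}W,0,0)$ has probability $K^{-2n+|W|}$. Let $E_W$ be the event that the first $n$ letters form such a sequence. Then
\[
\sum_WK^{-|W|}\P(E_W)=K^{-2n}|\Av^n(\tau)|\sim Cn^{-(K^2-1)/2}.
\]
The estimate holds because $|\Av^n(\tau)|=|\Av^n(\iota_{K+1})|$ by \cite{BWX07}, and by Regev's asymptotics \cite{Reg81}. There are at most $(K-1)^\ell$ words $W$ of length $\ell$. Hence, with probability tending to one, the word $W$ of $\bm\sigma_n$ satisfies $|W|\le\log^2n$ and $\P(E_W)\ge n^{-K^2}$. Given $W$, the letters are i.i.d.\ conditioned on $E_W$.

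\subsubsection{Reading consecutive patterns}

Call a window \emph{regular} if each $s_j$ at its beginning exceeds the total size of its letters. During such a window, each $C_j$ with $j\ge1$ stays above the initial position of $C_{j-1}$. Its entries are then compared as follows.
\begin{itemize}
\item The letters order all values reached by $C_0$ and all unused values reached by the other ceilings during the window. These include the entries that are neither low nor high.
\item A low entry is one of these values or lies below all of them. A high entry is one of these values or lies above all of them.
\item The letters of the window decide which case occurs, and which value is used in the first case, because new cells evolve independently of old ones.
\end{itemize}
So the pattern of a regular window is determined by its letters, the order among its low entries, and the order among its high entries.

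For an arbitrary word of letters, run both machines from fixed left-infinite words containing every symbol infinitely often. Apply the recipe above to every window, and let $Z$ be the sum of $\phi$ over the resulting patterns. Cutting the word affects only the windows across the cut and those that are ambiguous for a machine started at the cut. Lemma~\ref{lem:memory} therefore gives Assumption~\ref{W3}.

On the letters of $\bm\sigma_n$, the sums $Z$ and $S(\bm\sigma_n)$ differ only at ambiguous or irregular windows. With overwhelming probability all letter sizes are at most $\log^2n$. By Lemmas~\ref{lem:wall} and \ref{lem:memory}, there are then $o(\sqrt n)$ such windows. Theorem~\ref{thm:walk} proves the convergence in Theorem~\ref{thm:main} for $\mathcal T_1$.

\subsection{The Wilf class of $1342$}

By symmetry it suffices to treat $3142$, $2314$ and $4213$. By \cite{Bon97,Sta94}, each of these classes has generating series $1/(1-I(x))$, where
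\[
I(x)=\frac{(1-8x)^{3/2}-1+12x+8x^2}{32x}=x+x^2+3x^3+12x^4+\cdots .
\]
We take $\rho=1/8$, $u_*=1/4$ and $r_0=1/5$, and note that $I(\rho)=5/32<r_0$.

In each grammar below, $I$ equals $xc$ or $c$, and the discriminant is $(1-u)^{\pm1}\Delta$, where
\[
\Delta(x,u,I)=(1-u)(u-x)^2-4xu(u-I).
\]
With $U=(1-\sqrt{1-8x})/4$, substitution gives
\begin{equation}\label{eq:factor}
\Delta(x,u,I(x))=(u-U)^2\big((1-2U)^2-u\big).
\end{equation}
For $0<|x|\le1/8$ and $x\ne1/8$ we have $0<|U|<1/4$, and $\Delta_I=4xu$. This gives Assumption~\ref{T4}(c). At the critical point, \eqref{eq:factor} equals $(1/4-u)^3$, and
\[
\Delta_I=\tfrac18,\qquad\Delta_{Iu}=\tfrac12,\qquad\Delta_x=-\tfrac9{32},\qquad\Delta_{xu}=-\tfrac{21}8 .
\]
This gives the conditions on $D$ in (d). The quadratic formula and \eqref{eq:factor} show in each case that $F$ converges for $|x|<1/8$, $|u|<1/4$, with a finite limit at $(1/8,1/4)$. By positivity, $F^*\in\mathcal A_{u_*}$.

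We may \emph{refine} a grammar by replacing an open slot of parameter $d$ with the alternatives ``pinned at $d+j$'', for $0\le j<h$, and ``open at $d+h$'', adjusting the offset. Types then reveal $\min(\text{flux}-d,h)$ for each slot. This changes neither $\Phi$ nor $L^\pm$, and it preserves Assumption~\ref{T2} with a smaller $\eps$. We use refinement only to check Assumption~\ref{T1}.

We build permutations by appending entries on the right. A \emph{site} is a gap between consecutive values, or the gap above or below all values. It is \emph{active} if appending there preserves avoidance. Appending in a site $v$ splits it into a lower half $v^-$ and an upper half $v^+$.

\subsubsection{$3142$-avoiding permutations}

For a site $v$, let $E(v)$ be the lowest entry above $v$ that is followed, not necessarily immediately, by an entry below $v$. Set $E(v)=\infty$ if there is none. An active site $v$ becomes inactive exactly when an entry is appended above $E(v)$.

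Write $A$ for an active site above the last entry, and $B$ for one below it. We list the active sites in a word, starting from $A$ for the empty permutation, by the following rules.
\begin{itemize}
\item \emph{Up move.} Appending in an $A$ deletes all later letters and replaces this $A$ by $BA$.
\item \emph{Down move.} Appending in a $B$ that has $k$ later $B$'s removes these $k$ letters and adds $A^{k+1}$ at the end. The new letters are the $k$ converted sites and $v^+$, from top to bottom.
\end{itemize}
These rules follow by induction from three properties. The $A$'s are listed from top to bottom, the $B$'s from bottom to top, and an $A$ lies above $E(v)$ exactly when it precedes $v$. To check the last property, note that $E(v)$ is always above the last entry, and is the entry directly above $v$ when $v$ is an $A$. A down move therefore kills no site, and its new $A$'s lie below all previous thresholds. An up move in $v$ gives $E(v^\pm)=E(v)$ and changes no surviving threshold.

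A node consists of an up move and the maximal sequence of down moves after it, with parameters $k_1,\dots,k_m$. Its items are these $m+1$ points, followed by one slot for each of the $1+\sum(k_j+1)$ letters $A$ produced, in reverse order. A slot holds the node that next uses its letter, or an empty leaf if there is none.

The flux of a subtree is the number of older $B$'s that it converts. The $B$ created by its first move is converted before any older one. So the flux is
\[
\Big(\sum_jk_j+\sum\text{fluxes of the subtrees}-1\Big)_+ .
\]
This fits our definition: each slot is pinned at $0$ or open at $1$, and the offset is $(\sum k_j+\#\text{open slots}-1)_+$. The only constraint on a history is that the bottom site is never converted. Root types are therefore those with all $k_j=0$ and all slots pinned.

Just after an entry $z$ is appended, the $A$'s are above $z$ and the $B$'s are below it. A later entry is above $z$ exactly when its site descends from one of these $A$'s. The contour from $z$ onwards shows whether an up move uses an $A$ created since $z$, and which one. It also shows which $B$'s created since $z$ remain, because each lasts until it is converted or the contour leaves its node. Down moves reach these before the older $B$'s. Thus the ancestry of each site used can be traced, proving Assumption~\ref{T1}.

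With $I=xc$, complete trees are counted by $I/(1-I)$, and
\[
\Phi=\frac1{1-I}+\frac1u\Big(\frac{xy(1-uy)}{1-(u+x)y}-\frac I{1-I}\Big).
\]
Multiplying $y-\Phi$ by $-(1-I)u(1-(u+x)y)$ gives
\[
Q=(1-I)u^2y^2+\big((1-u)(x-u)+2u(I-u)\big)y+u-I,\qquad D=(1-u)\Delta .
\]
At the critical point $y=4/3$, so $(u+x)y=1/2<1$. This proves Assumptions~\ref{T2} and \ref{T4}.

Finally, $L^-=0$. Since $u_*<1$, dropping the positive part in the flux can only increase the weight of a context. With these larger weights, the contexts accepting any given flux have total weight $\Phi_y=1$. Those in $L^+$ form a fixed proper part of this sum, which proves Assumption~\ref{T3}.

\subsubsection{$2314$-avoiding permutations}

The active sites are those below the smallest maximum of an occurrence of $231$. Call the entries below this maximum \emph{live}. Divide them into \emph{runs}, putting two consecutive values in the same run when the higher one comes first.

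Appending above all live entries creates a run of size one. Now append $p$ directly below a live entry. The lowest top of an increasing pair of live entries above $p$ is the bottom of the next run. So all higher runs die. The chosen run splits into a lower part, possibly empty, and an upper part with new lowest entry $p$.

We attach a tree of flux $f$ to each run of size $f+1$. It is a leaf of offset $f$ if the run is never split. Otherwise its points are the splitting entry and the $m\ge0$ entries appended above all live entries directly afterwards. Its slots then list the resulting runs from top to bottom. These are $m$ slots pinned at $0$, a slot open at $1$ for the upper part, and possibly a slot open at $0$ for the lower part. The offset is $1$ if the lower part is present and $0$ otherwise. A root has $m\ge1$ points followed by $m$ slots pinned at $0$.

When an entry $z$ is appended, it has rank $1$ from the bottom of its run. Along the contour we track this run and this rank, which is at most $h$ within a window. While $z$ is live, entries appended in higher runs or on top are above $z$. When its run splits, the refined type gives the size of the lower part, truncated at $h$. This determines the comparison with the new entry, and the new run and rank of $z$. After the contour meets its run as a leaf, all later entries are below $z$. This proves Assumption~\ref{T1}.

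Again $I=xc$, and
\[
\Phi=\frac1{1-u}+\frac{x(1+uy)(y-c)}{u(1-I)},\qquad
Q=(1-I)u(\Phi-y)=xuy^2+(x-u)y+\frac{u-I}{1-u}.
\]
Thus $D=\Delta/(1-u)$, and the critical value is $y=2$. As $I(\rho)<1$, Assumptions~\ref{T2} and \ref{T4} hold.

We have $L^-=0$. In $L^+$, all slots after the hole contain leaves. At the critical point, a hole in the lower, upper or a pinned slot contributes at most, respectively,
\[
\frac{x(y-c)}{1-I}=\frac19,\qquad\frac{x}{(1-I)u(1-u)}=\frac{64}{81},\qquad\frac{x^2}{(1-I)^2(1-u)^2}<\frac1{20}.
\]
The sum is less than $1$, which proves Assumption~\ref{T3}.

\subsubsection{$4213$-avoiding permutations}

A site is a \emph{cut} if all entries below it precede all entries above it. Cuts are active. For any other active site $v$, let $B(v)$ be the highest entry below $v$ that comes after some entry above $v$. Then $v$ becomes inactive exactly when an entry is appended below $B(v)$. A \emph{run} is now the set of active sites with a given value of $B$.

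By induction, each run consists of the first few active sites above its value of $B$. Indeed, appending in the top site only creates a cut. Appending $p$ in another site $v$ kills the runs entirely above $v$. All surviving sites above $p$, except the top site, form one run with $B=p$. Lower sites are unchanged, and $v^-$ inherits the status of $v$.

A permutation avoids $4213$ exactly when all its sum-indecomposable \emph{components} do. In a component of size at least two, the entries before the minimum form $m\ge1$ components. Appending the minimum leaves one run, of size $m$. The remaining entries split uniquely into \emph{rounds}, each ending when the permutation is indecomposable again. A round adds $m\ge0$ components on top, then one entry in a previously existing run. If that run has size $f$ and we use its $i$-th site from the top, it splits into an upper run of size $i+m$ and a lower run of size $f+1-i$. Higher runs die.

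We represent components by trees of flux $0$, and runs of size $f$ by trees of flux $f$. The types are as follows.
\begin{itemize}
\item A component is a single point, or has $m\ge1$ slots pinned at $0$, a point, and a slot pinned at $m$. Its offset is $0$.
\item An unused run is a leaf of offset $f\ge1$.
\item A used run has $m\ge0$ slots pinned at $0$, a point, an upper slot open at $m+1$, and a lower slot open at $1$. Its offset is $1$.
\end{itemize}
A root is a non-empty list of slots pinned at $0$.

To compare an entry $z$ with later entries, we track how many sites of each run lie above $z$. Initially, the run created above $z$ is entirely above it, and the other runs have no site above it. Components added later are above $z$.

Suppose that a round acts on a run with $j$ sites above $z$. If $i\le j$, its entry and its upper run are above $z$, and its lower run has $j-i+1$ sites above $z$. If $i>j$, its entry and its lower run are below $z$, and its upper run has $j+m$ sites above $z$. Suppose next that the contour leaves the component of $z$, which is the $k$-th of $m$ components in a non-root node. The entry of that node is below $z$. The run it creates above itself has $m-k$ sites above $z$, and the other runs have none.

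Apart from runs known to be entirely above $z$, each tracked number is at most the number of entries appended since $z$. The refined types therefore decide all comparisons within a window. This proves Assumption~\ref{T1}.

Here $I=c$. Put $G=F-c$. Summing over $m$, which converges because $|c|<r_0$, gives Assumption~\ref{T2} and
\[
\Phi=x+xG(c)+\frac u{1-u}+x(y-c)\frac{y-c-G(c)}{u-c}.
\]
The constant term of $F=\Psi(x,F)$ reads $c=x+xG(c)$. For a solution, $(u-c)(y-\Phi)$ therefore equals
\[
Q=(u-x)(y-c)-x(y-c)^2-\frac{u(u-c)}{1-u},\qquad D=\frac{\Delta}{1-u}.
\]
For general $F$, Assumption~\ref{T4}(a) holds with $Mw=(u-c)(w-w(0))+w(0)G$. Evaluation at $u=c$ shows that $M$ is injective if $G(c)\ne0$. Now $G(c)=I/x-1=x+3x^2+12x^3+\cdots$ equals $1/4$ at $x=1/8$. Elsewhere on $|x|=1/8$, the terms after $x$ sum to less than $1/8$ in modulus. So $G(c)\ne0$, and Assumption~\ref{T4} holds.

At the critical point $G(u)=1/2$ and $G(c)=1/4$. In $L^+$, a hole in the lower slot, the upper slot or the last slot of a component contributes at most, respectively,
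\[
x\frac{G(u)-G(c)}{u-c}=\frac13,\qquad\frac{xu}{(1-u)(u-c)}=\frac49,\qquad\frac{xc}u=\frac5{64}.
\]
The sum is less than $1$. In $L^-$ the hole is the first component of a node, and the norm is
\[
\frac{xG(c)}c+\frac{xG(u)}c\Big(\frac{G(u)-G(c)}{u-c}-\frac{G(u)}u\Big)=\frac7{15}.
\]
This proves Assumption~\ref{T3}. Theorem~\ref{thm:tree} now gives the convergence in Theorem~\ref{thm:main} for $\mathcal T_2$.

\subsection{Positivity of the variance}

Let $|\pi|=h\ge2$, and let $\phi$ be the indicator of $\pi$. If $\mu_\pi=0$, the centered Gaussian limit is non-negative, hence zero. We prove the remaining assertions by exchanging blocks.

\subsubsection*{The family $\mathcal T_1$}

Suppose $\mu_\pi>0$. We also have $\mu_\pi<1$. Indeed, $\mathsf D_\emptyset\mathsf D_\emptyset$ gives a descent. Each of $\mathsf L_1\mathsf L_1$, $\mathsf H_1\mathsf H_1$ and $\mathsf D_\emptyset\mathsf M_{1,0}$ gives an ascent, and at least one of them exists. So descents and ascents both have positive density.

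For $\sigma\in\Av^N(\tau)$, let $V(\sigma)$ be the word of letters of $\delta_{a+h}\ominus\sigma\ominus\delta_{a+h}$, followed by $\mathsf D_{12\cdots(a-1)}$. Its displacement is zero, and its first and last $h$ letters do not depend on $\sigma$. The last letter supplies the tableau from which the low machine decodes the padded permutation. No other letter exits to older cells in either machine.

Hence the effect of $V(\sigma)$ on both machines does not depend on $\sigma$, and neither do the patterns of windows across its ends. Replacing a factor $V(\sigma)$ by $V(\delta_N)$ in any word changes $Z$ by the constant $Z(V(\delta_N))-Z(V(\sigma))$.

Padding leaves the counters $s_j$ along $\sigma$ unchanged and alters its letter sizes by $O(1)$. So a typical $\sigma$ still has $o(N)$ irregular windows, and $Z(V(\sigma))=\mu_\pi N+o(N)$. On the other hand, $Z(V(\delta_N))/N$ tends to $0$ or $1$. We can therefore fix $N$ and $\sigma$ for which the constant is non-zero.

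Cut the i.i.d.\ word into segments of length $|V(\sigma)|$. Condition on everything except the choice between these two words in the segments equal to one of them. The choices are independent and their expected number is linear in $n$. Thus $\Var(\bm Z_n-\beta\cdot\bm X_n)\ge cn$ for some $c>0$, and $\gamma>0$.

\subsubsection*{The family $\mathcal T_2$}

Take $\tau\in\{1342,1423,2413\}$ and $\pi\in\Av(\tau)$. For $\tau=2413$, call every entry \emph{eligible}. For the other two patterns, call the left-to-right minima eligible. Inflating an eligible entry by a $\tau$-avoider preserves avoidance. This is because $2413$ has no interval of size two or three, while every such interval of $1342$ or $1423$ has a smaller entry to its left.

The expected number of eligible entries of $\bm\sigma_n$ is at least $cn$. For $1342$ and $1423$, insert after any position of a permutation in $\Av^{n-1}(\tau)$ an entry directly below the current minimum. It could only serve as the $1$ of an occurrence, where the previous minimum would serve as well. This gives $(n-1)|\Av^{n-1}(\tau)|$ distinct avoiders with a marked eligible entry, and consecutive counts have bounded ratio.

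Let $B_0=\delta_{3h}$ and $B_1=\delta_h\ominus\pi'\ominus\delta_h$, where $\pi'=\pi$ unless $\pi=\delta_h$, in which case $\pi'=\iota_h$. Both avoid $\tau$. Call a segment of $3h$ positions \emph{good} if it is an eligible entry inflated by $B_0$ or $B_1$. Exchanging $B_0$ and $B_1$ changes $\coc(\pi,\cdot)$ by a non-zero constant, and does not affect whether a disjoint segment is good.

By double counting, the expected number of good segments is linear in $n$. So one of the $3h$ shifted divisions of $[1,n]$ into segments has at least $c'n$ good segments with probability at least $c'$. Given everything else, the choices in these segments are independent and fair. Thus $(\coc(\pi,\bm\sigma_n)-n\mu_\pi)/\sqrt n$ does not tend to zero in probability. It follows that $\Var(\bm N_\pi)>0$, and hence $\mu_\pi>0$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
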